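\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\def\pa{\partial}
\def\phi{\varphi}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Cut-off constraints for the semidiscrete Toda lattice compatible with a higher symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Autonomous algebraic cut-off constraints of arbitrary order for the semidiscrete Toda lattice are classified under the assumption that they are compatible with one higher symmetry. Up to a shift, there is exactly one non-trivial constraint for each pair of non-negative integers that are not both odd. Each of them is compatible with symmetries of all odd orders and with no symmetry of even order. The family contains the lattices of the series $B$, $C$ and $D$. Finite lattices of the series $B$ and $D$ are shown to be reductions of $A$-series lattices.
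\end{abstract}

\section{Introduction}

The two-dimensional Toda lattice has finite versions associated with simple Lie algebras~\cite{Mi,LSSh}. Those of the classical series are obtained from the infinite lattice by imposing boundary conditions, and two tests for the integrability of such conditions are known. G\"urel and Habibullin~\cite{GH} required compatibility with a higher symmetry of the infinite lattice; these symmetries involve the nonlocal variables of Shabat~\cite{Sh}. Habibullin~\cite{Ha} required that two Lax pairs of the lattice become equivalent on the boundary.

This paper deals with the semidiscrete lattice~\cite{AS}
\begin{equation}\label{toda}
q_{n,x}(j)-q_{n+1,x}(j)=h_n(j)-h_n(j-1),\qquad h_n(j)=e^{q_{n+1}(j+1)-q_n(j)}.
\end{equation}
The symmetry test was applied to it by Smirnov~\cite{S12}. He considered constraints that express one variable through six neighbouring ones, together with a first order relation of a prescribed form. In this class the second order symmetry admits only the trivial constraint, and the third order symmetry admits one more, that of the series $C$. Habibullin, Zheltukhin and Yangubaeva~\cite{HZY} attached a semidiscrete system to every Cartan matrix and applied the Lax pair test to~(\ref{toda}). Darboux integrability of their systems was proved in~\cite{S15} for the series $A$ and $C$, and in~\cite{S23} for all simple Lie algebras. Whether the systems of the series $B$ and $D$ are reductions of an $A$-series lattice was posed as an open problem in~\cite[Section~3.1]{S15}. Boundary conditions for the fully discrete equation were studied in~\cite{HK}. We know of no classification for~(\ref{toda}) beyond that of~\cite{S12}.

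We remove the restrictions on the order of the constraint, on the number of variables in it, on the order of the symmetry and on the relations between nonlocal variables. Theorem~\ref{main} states that a non-trivial constraint is compatible with a higher symmetry if and only if a monic rational pseudodifferential operator $Q$ takes the Lax pair to its adjoint. The two tests are therefore equivalent, provided that such operators are allowed in the second one. The constraint is determined by the orders $k$ and $l$ of the denominator and the numerator of $Q$, and every pair $(k,l)$ occurs unless both numbers are odd. The constraint found in~\cite{S12} is the case $(0,0)$. The cases $(1,0)$ and $(2,1)$ give the series $B$ and $D$, and this leads to a solution of the problem from~\cite{S15} (Theorem~\ref{BD}).

Several ingredients are known. The relation $L^*Q+QL=0$ with $Q=1$ or $Q=\pa$ defines the CKP and BKP hierarchies~\cite{DJKM}, and binary Darboux transformations preserving these reductions are described in~\cite{Ni}. Comparing the leading terms of a linearized equation is a standard device of the symmetry approach~\cite{MSS}. The idea of gluing two Lax pairs is Habibullin's.

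The paper is organized as follows. Symmetries and constraints are defined in Section~\ref{lattice}. In Section~\ref{adjoint} the operator $Q$ is extracted from a symmetry. Section~\ref{darboux} is devoted to Darboux transformations of rational operators. The classification is obtained in Section~\ref{class}, and its first members are examined in Section~\ref{series}.

\section{Infinite lattice and its symmetries}\label{lattice}

Let $\pa=\pa_x$, let $T$ be the shift in $n$, and write $f^+=Tf$ and $b_n(j)=q_{n,x}(j)$. Put
\begin{gather*}
u_n(j)=e^{-q_n(j-1)},\qquad v_n(j)=e^{q_{n+1}(j)},\qquad G_n(j)=1+v_n(j)\pa^{-1}u_n(j),\\
A_n(j)=\pa-b_n(j),\qquad \hat A_n(j)=A_n(j)+h_n(j).
\end{gather*}
The index $n$ is usually omitted, and $u,v,G$ without an argument refer to $j=0$. Since $G_n(j+1)A_n(j)=\hat A_n(j)$ and $A_{n+1}(j)G_n(j)=A_{n+1}(j)+h_n(j-1)$, the lattice is equivalent to
\begin{equation}\label{square}
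\hat A_n(j)=G_n(j+1)A_n(j)=A_{n+1}(j)G_n(j).
\end{equation}
This is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\psi(j+1)=A(j)\psi(j),\qquad T\psi(j)=G(j)\psi(j)=\psi(j)+h(j-1)\psi(j-1).
\end{equation}
As long as the functions $h(j)$ do not vanish, (\ref{toda}) expresses all $e^{q_n(j)}$ rationally through the two rows $u_n,v_n$ and their derivatives.

For a pseudodifferential operator $X$, the symbols $X_+$, $X_-$ and $X^*$ denote its differential part, its integral part and its adjoint. We write $D(f)$ for a differential operator $D$ applied to a function, and $Df$ for the product of operators. The identities
\begin{equation}\label{rules}
\begin{gathered}
(Df\pa^{-1}g)_-=D(f)\pa^{-1}g,\qquad (f\pa^{-1}gD)_-=f\pa^{-1}D^*(g),\\
\pa^{-1}f_x\pa^{-1}=f\pa^{-1}-\pa^{-1}f
\end{gathered}
\end{equation}
are used throughout.

A {\it symmetry of order} $N\geqslant2$ is a flow
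\begin{equation}\label{flow}
G_t=B^+G-GB,\qquad B=\pa^N+a_2\pa^{N-2}+\dots+a_N.
\end{equation}
The differential part of this equation defines the nonlocal variables $a_i$,
\begin{equation}\label{nonloc}
B^+-B=\left(v\pa^{-1}uB-B^+v\pa^{-1}u\right)_+,
\end{equation}
and its integral part is
\begin{equation}\label{uvt}
v_t=B^+(v)+cv,\qquad u_t=-B^*(u)-cu,\qquad c_x=0.
\end{equation}
The terms with $c$ are a scaling. For $B=\pa^3+3r\pa+3s$ and $c=0$ we obtain the third order symmetry of~\cite{S12}:
\begin{gather*}
v_t=v_{xxx}+3r^+v_x+3s^+v,\qquad u_t=u_{xxx}+3(ru)_x-3su,\\
r-r^+=(uv)_x,\qquad s-s^+=\left(uv_x-\tfrac12u^2v^2\right)_x.
\end{gather*}
The case $N=2$ is the second order symmetry of that paper.

The choice of the level $j=0$ is immaterial. Define $B(j)$ by $B(0)=B$ and $A_t(j)=B(j+1)A(j)-A(j)B(j)$. If~(\ref{flow}) holds at the level $j$, then by~(\ref{uvt}) the operator $A(j)B(j)+A_t(j)$ annihilates $e^{q(j)}$, and the adjoint of $B(j)A(j-1)-A_t(j-1)$ annihilates $u(j)$. Hence $B(j\pm1)$ are differential operators of the same form as $B$, and (\ref{square}) gives~(\ref{flow}) at the levels $j\pm1$.

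Consider the ring of polynomials over $\mathbb C$ in the variables $u_n^{(i)},v_n^{(i)}$, where $n\in\mathbb Z$ and $i\geqslant0$ is the order of the derivative. A {\it cut-off constraint} is a non-zero prime ideal $\fp$ of this ring such that $\pa\fp\subset\fp$, $T\fp=\fp$ and at least one of the rows $u$, $v$ is {\it free}. This means that $\fp$ contains no non-zero polynomial in the variables of that row alone. The last condition separates boundary conditions, which leave a half-infinite lattice, from closures such as the periodic one. A relation between any finite number of rows can be rewritten in terms of $u$ and $v$, so the number of rows involved is not restricted.

Let $K_0$ be the field of fractions of the quotient by $\fp$. The constraint is {\it trivial} if $h(j)=0$ in $K_0$ for some $j$; this is the cut-off of the series~$A$. The constraint is {\it compatible with a symmetry of order} $N$ if there exist
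\begin{itemize}
\item a field $K\supset K_0$, to which $\pa$ and the automorphism $T$ extend and still commute,
\item an operator $B$ of the form~(\ref{flow}) with coefficients in $K$,
\item a derivation $\pa_t\colon K_0\to K$ over $\mathbb C$ that commutes with $\pa$ and $T$ and satisfies~(\ref{flow}).
\end{itemize}
In other words, the $t$-derivative of the constraint vanishes once suitable relations are imposed on the nonlocal variables. These relations may be arbitrary.

\section{Symmetries and the adjoint Lax pair}\label{adjoint}

A pseudodifferential operator is {\it rational} if it is a ratio of two differential operators. An {\it intertwiner} is a non-zero rational operator $Q$ such that
\begin{equation}\label{int}
Q=G^*Q^+G.
\end{equation}
It takes solutions of $T\psi=G\psi$ to solutions of the adjoint equation $\phi=G^*T\phi$.

\begin{proposition}\label{exist}
If a non-trivial cut-off constraint is compatible with a symmetry of order $N\geqslant2$, then $N$ is odd and there is an intertwiner with coefficients in $K_0$.
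\end{proposition}

\begin{proof}
{\it 1. Degrees of differentials.} The K\"ahler differentials of $K$ form a module over the Ore domain $K[\pa,T^{\pm1}]$. Tensor this module with the skew field of fractions $\mathbb F$ of the domain. Denote by $K(T)$ the skew field of fractions of $K[T^{\pm1}]$. Then $\mathbb F$ is also the skew field of fractions of $K(T)[\pa]$, so its elements have an order in $\pa$.

The differential of a non-zero polynomial of least degree in $\fp$ is a non-trivial linear relation between $du$ and $dv$. The differential of the free row satisfies no relation. Therefore the differentials of the elements of $K_0$ span a line $\mathbb F\omega$. Put $\deg(X\omega)=\ord X$ and $\deg0=-\infty$.

The differentials $\omega_j=dq(j)$ satisfy
\begin{equation}\label{lin}
h(j)T\omega_{j+1}+h(j-1)\omega_{j-1}=\bigl((1-T)\pa+h(j)+h(j-1)T\bigr)\omega_j.
\end{equation}
Thus any two consecutive $\omega_j$ generate all the others over $K(T)[\pa]$, and they cannot both vanish. Clearing a common denominator, we choose $\omega$ so that $e_j=\deg\omega_j\in\{-\infty,0,1,\dots\}$ for all $j$.

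There exist $j_1<j_2$ such that
\begin{equation}\label{valley}
e_{j_1}=e_{j_2}=e,\qquad e_{j_1+1}<e,\qquad e_{j_2-1}<e.
\end{equation}
Indeed, let $e_j$ be minimal. If $e_{j+1}=e_j$, then (\ref{lin}) gives $e_{j-1}=e_{j+2}=e_j+1$, and the case $e_{j-1}=e_j$ is the same. Otherwise both $e_{j-1}$ and $e_{j+1}$ exceed $e_j$. They are then equal, or else the left-hand side of~(\ref{lin}) would have degree greater than $e_j+1$.

{\it 2. The linearized flow.} Consider a level at which $\max(\deg du,\deg dv)=e$. Equation~(\ref{nonloc}) expresses $(T-1)a_i$ through monomials of two kinds:
\begin{itemize}
\item $u^{(i_1)}v^{(i_2)}$ with $i_1+i_2=i-1$;
\item $u^{(i_1)}v^{(i_2)}a_{i'}^{(i_3)}$, possibly with $a_{i'}^+$ in place of $a_{i'}$, with $i_1+i_2+i_3+i'=i-1$.
\end{itemize}
By induction $\deg da_i\leqslant e+i-1$, and the second kind contributes only in degrees $\leqslant e+i-2$. The monomial $uv^{(N-1)}$ enters $(T-1)a_N$ with the coefficient $-N$. Also $dc=0$, because $\pa\,dc=0$. Hence, if $\deg du<\deg dv=e$, then (\ref{uvt}) gives, modulo terms of degree $\leqslant e+N-2$,
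\begin{equation}\label{dvt}
dv_t\equiv\left(\pa^N-N\cD_2\pa^{N-1}\right)dv,\qquad \cD_2=vT(T-1)^{-1}u.
\end{equation}
Passing to the adjoint of~(\ref{flow}) replaces $(v,u,T,B^+)$ with $(u,-v,T^{-1},-B^*)$. Hence, if $\deg dv<\deg du=e$, then
\begin{equation}\label{dut}
du_t\equiv(-1)^{N+1}\left(\pa^N-N\cD_1\pa^{N-1}\right)du,\qquad \cD_1=u(T-1)^{-1}v.
\end{equation}

{\it 3. Leading terms.} By~(\ref{valley}), formula~(\ref{dut}) applies to $\alpha=du(j_1+1)$, and (\ref{dvt}) applies to $\beta=dv(j_2)$. From now on $\cD_1$ and $\cD_2$ are taken at the levels $j_1+1$ and $j_2$ respectively. Among the differentials of $K_0$ there is a relation $\Lambda_1\alpha=\Lambda_2\beta$ with non-zero $\Lambda_i\in K_0[\pa,T^{\pm1}]$. Both operators have the same order $p$ in $\pa$. Let $\lambda_i\in K_0[T^{\pm1}]$ be their leading coefficients and put $\cS=\lambda_1^{-1}\lambda_2$. Then $\alpha\equiv\cS\beta$ modulo terms of degree less than~$e$.

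Applying $\pa_t$ to the relation, we get $\Lambda_1\alpha_t\equiv\Lambda_2\beta_t$ modulo terms of degree $\leqslant e+p$. For even $N$ the terms of degree $e+p+N$ give $-\lambda_1\cS=\lambda_2$, which is false. So $N$ is odd. Subtract $\pa^N(\Lambda_1\alpha-\Lambda_2\beta)=0$ and compare the terms of degree $e+p+N-1$. The result is $(\lambda_{1,x}+\lambda_1\cD_1)\cS=\lambda_{2,x}+\lambda_2\cD_2$, that is,
\begin{equation}\label{Sx}
\cS_x=\cD_1\cS-\cS\cD_2.
\end{equation}

{\it 4. From $\cS$ to $Q$.} Let $\pa$ act on rational operators over $K_0$ by left multiplication, and let $T$ act by $X\mapsto X^+G$. The operators defined by $\psi(0)=1$ and $\psi(j+1)=A(j)\psi(j)$ satisfy~(\ref{lax}). They are linearly independent over $K_0$, since $\psi(j)$ has order $j$. Let $M$ be the $K_0[\pa,T^{\pm1}]$-module that they generate.

Some power of $T$ takes any element of $M$ to a finite linear combination of the $\psi(j)$. As all $h(j)$ are non-zero, $T$ lowers the least index in such a combination by one, and $\psi(j)$ generates $\psi(j-1)$ over $K_0[T]$. So $M$ is torsion-free of rank one over $K_0[T^{\pm1}]$. The element $\chi=e^{-q(j_1)}\psi(j_1)$ satisfies $\pa\chi=u\psi(j_1+1)$ and $(T-1)\psi(j_1+1)=v\chi$, where $u,v$ are taken at the level $j_1+1$. Therefore $\pa\chi=\cD_1\chi$ in $K_0(T)\otimes M$.

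Define $M'$ in the same way, with $T$ acting by $X\mapsto X^+(G^*)^{-1}$ and with the generators $\phi(0)=1$, $\phi(j)=A(j)^*\phi(j+1)$. Here $\phi(j)=T\phi(j)+h(j-1)T\phi(j+1)$, so $M'$ is also torsion-free of rank one. With $u,v$ taken at the level $j_2$, the element $\eta=-vT\phi(j_2+1)$ satisfies $\pa\eta=vT\phi(j_2)$ and $(T-1)\phi(j_2)=u\eta$. Therefore $\pa\eta=\cD_2\eta$.

By~(\ref{Sx}), the isomorphism $\sigma\colon K_0(T)\otimes M\to K_0(T)\otimes M'$ with $\sigma(\chi)=\cS\eta$ commutes with $\pa$. Restrict it to the non-zero submodule $M\cap\sigma^{-1}(M')$. The restriction is a $K_0[\pa]$-linear map between modules of rational operators, so it has the form $X\mapsto XZ$ with a rational $Z\ne0$. It commutes with $T$, which means that $GZ=Z^+(G^*)^{-1}$. Thus $Q=Z^{-1}$ is an intertwiner.
\end{proof}

\section{Darboux transformations of rational operators}\label{darboux}

The shift $T$ plays no role in this section. We work in a universal differential field $\mathcal U$ large enough to contain all the fields that occur~\cite{Ko}. Its field of constants $\mathcal C$ is algebraically closed. The words $\pa$-{\it algebraic} and $\pa$-{\it transcendental} mean differentially algebraic and differentially transcendental.

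A rational operator $X$ has a unique representation $X=R^{-1}S$ in which $R$ is monic of least order, and every other left fraction is a multiple of this one \cite[Proposition~3.4]{CDK}. By variation of constants and~(\ref{rules}),
$$
X=X_++\sum_{i}f_i\pa^{-1}g_i .
$$
The integral part $X_-$ and the tensor $\tau(X)=\sum f_i\otimes g_i\in\mathcal U\otimes_{\mathcal C}\mathcal U$ determine each other. Denote the rank of this tensor by $\rk X$. In a shortest representation the $f_i$ and the $g_i$ span the {\it left} and the {\it right pole spaces} of $X$. By~(\ref{rules}) the left pole space is $\ker R$, whence
$$
\rk X=\ord R,\qquad \rk X^{-1}=\ord S=\rk X+\ord X .
$$
Elements of both pole spaces are $\pa$-algebraic over the coefficients of $X$.

For a monic first order differential operator $A$ put $Q^A=-(A^*)^{-1}QA^{-1}$.

\begin{proposition}\label{edge}
Let $Q\ne0$ be rational and let $\delta=\rk Q^A-\rk Q$. Then $\delta\in\{0,1,2\}$. If $\delta>0$, then $\ker A^*$ lies in a pole space of $Q^A$, and it lies in both if $\delta=2$. If $\delta<2$, then $\ker A$ lies in a pole space of $Q^{-1}$.
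\end{proposition}

\begin{proof}
By~(\ref{rules}), $\tau(Q)=-(A^*\otimes A^*)\tau(Q^A)$ and $\tau((Q^A)^{-1})=-(A\otimes A)\tau(Q^{-1})$. A linear map with a one-dimensional kernel, applied to one factor, lowers the rank by at most one. It does so only if its kernel lies in the corresponding pole space. It remains to note that $\rk Q^{-1}-\rk(Q^A)^{-1}=2-\delta$.
\end{proof}

For $k,l\geqslant0$ and $m=l-k$ let $\cX_{k,l}$ be the set of monic rational operators with
$$
\rk Q=k,\qquad \rk Q^{-1}=l,\qquad Q^*=(-1)^mQ.
$$
Such an operator has order $m$ and can be written as
\begin{equation}\label{Q}
Q=R^{-1}S=P+\sum_{i,j=1}^kc_{ij}f_i\pa^{-1}f_j,\qquad P=Q_+.
\end{equation}
The constant matrix $(c_{ij})$ is non-degenerate. It is symmetric for odd $m$ and skew-symmetric for even $m$, so $k$ and $l$ cannot both be odd. We give $\cX_{k,l}$ the Kolchin topology: closed sets are defined by differential polynomials over $\mathbb C$ in the coefficients of the series~$Q$.

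Call $f=\sum c_{ij}f_i\xi_j$, with constant $\xi_j$, {\it isotropic} if $f\ne0$ and $\sum c_{ij}\xi_i\xi_j=0$. The image of $\tau(Q)$ modulo $f$ is the restriction of the form $(c_{ij})$ to $\xi^\perp$. Hence for $A=f^{-1}\pa f$ we have $\rk(A^*QA)=k-2$ exactly when $f$ is isotropic. Isotropic functions exist if $k\geqslant2$. In this case $\cX_{k,l}$ therefore consists of the operators $Q^A$ with $Q\in\cX_{k-2,l}$ and $\delta=2$. The condition $\delta=2$ holds whenever $A$ is $\pa$-transcendental over the coefficients of $Q$. Inversion identifies $\cX_{k,l}$ with $\cX_{l,k}$, and
\begin{equation}\label{base}
\cX_{0,0}=\{1\},\qquad\cX_{0,1}=\{\pa\},\qquad\cX_{1,0}=\{\pa^{-1}\}.
\end{equation}
By induction, $\cX_{k,l}$ is non-empty and irreducible unless $k$ and $l$ are both odd.

For a differential operator $D$ write $Dv=\check D\pa+D(v)$ and put $\{y,v\}_D=\check D^*(y)$. This is the bilinear differential polynomial whose derivative is $yD(v)-vD^*(y)$.

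\begin{proposition}\label{step}
Let $Q\in\cX_{k,l}$, and suppose that
\begin{equation}\label{triple}
R(y)=S(v),\qquad \Phi_x=vy,\qquad\Phi\ne0,\qquad u=y/\Phi,\qquad G=1+v\pa^{-1}u.
\end{equation}
Then $y=P(v)+\sum c_{ij}f_i\Phi_j$ for some primitives $\Phi_j$ of $f_jv$, and
$$
\tau(G^*QG)=\sum c_{ij}\tilde f_i\otimes\tilde f_j+\gamma\,u\otimes u,\qquad\tilde f_i=f_i-u\Phi_i.
$$
Here $\gamma=0$ for even $m$, and $\gamma$ is the constant $2\Phi-\{v,v\}_P-\sum c_{ij}\Phi_i\Phi_j$ for odd $m$. If $S(v)\ne0$, then $\tilde f_1,\dots,\tilde f_k,u$ are linearly independent over $\mathcal C$.
\end{proposition}

\begin{proof}
The formula for $y$ is the general solution of $R(y)=S(v)$. By~(\ref{rules}),
$$
QG=P+\check Pu+\sum c_{ij}f_i\pa^{-1}\tilde f_j+y\pa^{-1}u .
$$
Multiplying by $G^*=1-u\pa^{-1}v$, we obtain the tensor $\sum c_{ij}\tilde f_i\otimes\tilde f_j+u\otimes\rho$, where
$$
\rho=y-P^*(v)-u\{v,v\}_P+\sum c_{ij}\Phi_i\tilde f_j .
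$$
For even $m$ we have $P^*=P$, $\{v,v\}_P=0$ and $c_{ij}=-c_{ji}$, so $\rho=0$. For odd $m$ we have $P^*=-P$ and $c_{ij}=c_{ji}$, so $\rho=\gamma u$. Differentiation shows that $\gamma$ is constant.

A linear dependence would give $f=u\Psi$, where $f\ne0$ belongs to $\ker R$ and $\Psi_x=fv$. Then $\Psi_x/\Psi=uv=\Phi_x/\Phi$. Thus $y$ is a constant multiple of $f$, and $S(v)=R(y)=0$.
\end{proof}

A triple $(v,y,\Phi)$ as in~(\ref{triple}) is called a {\it step} from $Q$ to $G^*QG$ if $S(v)\ne0$ and $G^*QG\in\cX_{k,l}$. Given $S(v)\ne0$, the second condition is equivalent to $\gamma=0$. One checks that $(G^*)^{-1}=1+y\pa^{-1}(v/\Phi)$. Hence $(y,v,\Phi)$ is a step from $Q^{-1}$ to $(G^*QG)^{-1}$.

Let $F$ be a differential field containing the coefficients of $Q$. A step is {\it generic over} $F$ if $v$ is $\pa$-transcendental over $F$. In this case $y$ is $\pa$-transcendental as well.

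\begin{proposition}\label{generic}
Steps from $Q$ that are generic over $F$ exist, and any two of them are isomorphic over $F$.
\end{proposition}

\begin{proof}
Existence follows from Proposition~\ref{step}. For uniqueness we use the Ostrowski--Kolchin theorem~\cite{Ko68} in the following form. Let $w_i$ be elements of a differential field $E$, and suppose that no non-trivial linear combination of them with constant coefficients is a derivative in $E$. Then primitives of the $w_i$ are algebraically independent over $E$, and adjoining them gives no new constants.

Adjoin the $f_i$ and the $c_{ij}$ to $F$; the function $v$ remains $\pa$-transcendental. The variational derivative of $fv$ with respect to $v$ is $f$. So the theorem applies to the elements $f_iv$ of $F\langle v\rangle$, and the $\Phi_i$ are algebraically independent over this field.

For odd $m$ the function $\Phi$ is now determined by $\gamma=0$. For even $m$ it suffices to show that $vy$ is not a derivative in $F\langle v\rangle(\Phi_1,\dots,\Phi_k)$. If $k=0$, its variational derivative is $2P(v)\ne0$. Let $k>0$ and suppose that $vy=\Psi_x$. The derivations $\pa/\pa\Phi_j$ commute with $\pa$, so $\pa\Psi/\pa\Phi_j-\sum_ic_{ij}\Phi_i$ is a constant. Hence $c_{ij}=\pa^2\Psi/\pa\Phi_i\pa\Phi_j$ is symmetric, a contradiction.
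\end{proof}

The steps that start in an irreducible closed set $\mathcal Z\subset\cX_{k,l}$ form an irreducible family. Indeed, $R$ is the unique solution of the linear system $(RQ)_-=0$, so $R$ and $S$ depend regularly on $Q$. A step is then given by free coordinates subject only to inequalities: the derivatives of order $<k$ of a basis $f_i$ of $\ker R$, the function $v$, the $\Phi_i$ and, for even $m$, the function $\Phi$. By Proposition~\ref{generic}, the generic member of this family is the generic step from the generic point of $\mathcal Z$.

Call a closed set {\it stable} if every step that starts in it also ends in it. By the previous paragraph it suffices to check this for generic steps. For an irreducible set it suffices to check it at the generic point.

\begin{proposition}\label{trans}
The only non-empty closed stable subset of $\cX_{k,l}$ is $\cX_{k,l}$ itself.
\end{proposition}

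\begin{proof}
We use induction on $k+l$, starting from~(\ref{base}). Inversion preserves steps, so we may assume that $k\geqslant2$. Let $\mathcal Z$ be non-empty, closed and stable. Let $\bar{\mathcal Z}$ be its closure in the space of all monic series of order $m$, and put
$$
\mathcal Z'=\{Q'\in\cX_{k-2,l}:\ Q'^A\in\bar{\mathcal Z}\ \text{ for all }A\}.
$$
This set is closed.

We claim that $Q'\in\cX_{k-2,l}$ belongs to $\mathcal Z'$ as soon as $Q=Q'^A\in\mathcal Z$ for one operator $A$. We have $A=f^{-1}\pa f$, where $f=\sum c_{ij}f_i\xi_j$ is isotropic for $Q$. It suffices to consider $\tilde A=A-\Psi_x/\Psi$ with $\Psi$ that is $\pa$-transcendental over all the data. Put $v=\Psi_x/f$. Then
$$
A\tilde A^{-1}=1+v\pa^{-1}(f/\Psi),\qquad Q'^{\tilde A}=(A\tilde A^{-1})^*Q(A\tilde A^{-1}).
$$
Choose the primitives $\Phi_i$ so that $\sum c_{ij}\Phi_i\xi_j=\Psi$, and let $(v,y,\Phi)$ be a corresponding step from $Q$. Replace $\Phi_j$ with $\Phi_j+\lambda\xi_j$, where $\lambda\in\mathbb C$. Since $f$ is isotropic, $(v,y+\lambda f,\Phi+\lambda\Psi)$ is again a step for almost all $\lambda$. These steps end in $\mathcal Z$, and $u$ tends to $f/\Psi$ as $\lambda\to\infty$. Hence $Q'^{\tilde A}\in\bar{\mathcal Z}$, as claimed. In particular, $\mathcal Z'$ is non-empty.

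Now let $Q''=G^*Q'G$ be the end of a generic step from $Q'\in\mathcal Z'$, and put $A=v\pa v^{-1}$. Then $AG$ is a monic first order differential operator, and $Q''^{\,AG}=Q'^A$. The right-hand side lies in $\cX_{k,l}$ by Proposition~\ref{edge}, hence in $\mathcal Z$. By the claim, $Q''\in\mathcal Z'$. So $\mathcal Z'$ is stable. By induction $\mathcal Z'=\cX_{k-2,l}$, and therefore $\mathcal Z=\cX_{k,l}$.
\end{proof}

\section{Classification of cut-off constraints}\label{class}

Let $k$ and $l$ be not both odd. The closure of the set of ends of all steps is a non-empty stable subset of $\cX_{k,l}$, so it is the whole of $\cX_{k,l}$. Hence a generic step from a generic point of $\cX_{k,l}$ ends in a generic point. Consequently there is a two-sided sequence
\begin{equation}\label{chain}
\begin{gathered}
Q_n=G_n^*Q_{n+1}G_n,\qquad Q_n=R_n^{-1}S_n\in\cX_{k,l},\\
R_{n+1}(y_n)=S_{n+1}(v_n),\qquad \Phi_{n,x}=v_ny_n,\qquad u_n=y_n/\Phi_n,
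\end{gathered}
\end{equation}
in which every $Q_n$ is a generic point of $\cX_{k,l}$, and every $(v_n,y_n,\Phi_n)$ is a step generic over all the data with greater indices. We call it the {\it generic chain}. By Proposition~\ref{generic} it is unique up to isomorphism, so $T$ acts as an automorphism of the field that it generates. Denote by $\fp_{k,l}$ the ideal of all polynomial relations between $u_n$, $v_n$ and their derivatives in the generic chain.

\begin{proposition}\label{struct}
Let $K$ be a field with $\pa$ and $T$ that contains the field $K_0$ of a non-trivial cut-off constraint.

i) Any two intertwiners over $K$ differ by a factor annihilated by $\pa$.

ii) If there is a monic intertwiner over $K$, then there exist $j_0,k,l$ such that the relations between $u_n(j_0)$ and $v_n(j_0)$ form the ideal $\fp_{k,l}$.
\end{proposition}

\begin{proof}
Let $Q$ and $Y$ be intertwiners, possibly equal. Put $Q_n(0)=T^nQ$ and $Q_n(j+1)=Q_n(j)^{A_n(j)}$, and do the same for $Y$. By~(\ref{square}), $Q_{n+1}(j+1)=Q_n(j)^{\hat A_n(j)}$, and (\ref{int}) holds at every level. Regard $A_n(j)$ and $\hat A_n(j)$ as edges going up from the vertex $(j,n)$ to the vertices $(j+1,n)$ and $(j+1,n+1)$. The edges with a given $j$ form the {\it layer} $j$. Let $F(j,n)$ be the differential field generated by the coefficients of $Q_n(j)$ and $Y_n(j)$.

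Call a layer {\it rigid from below} (respectively, {\it from above}) if each of its edges is $\pa$-algebraic over the field at its lower (respectively, upper) end. The field at the other end is then $\pa$-algebraic over that field too. The number $\delta(j)=\rk Q_n(j+1)-\rk Q_n(j)$ does not depend on $n$. By Proposition~\ref{edge}, the layer $j$ is rigid from below if $\delta(j)<2$, and from above if $\delta(j)>0$.

The edges of one layer along a half-line of values of $n$ determine $u_n$ and $v_n$ along a half-line, up to a $\pa$-algebraic extension. One of these rows is free, so the edges cannot all be $\pa$-algebraic over a finitely generated differential field. This has two consequences.

(a) {\it No layer is rigid from both sides.} Otherwise, following the path $\hat A_0(j),A_1(j),\hat A_1(j),\dots$, we would find that all its edges are $\pa$-algebraic over $F(j,0)$.

(b) {\it If the layer $j$ is rigid from above, then the layer $j+1$ is not rigid from below.} Otherwise $A_n(j)$ and $\hat A_n(j+1)$ are $\pa$-algebraic over $F(j+1,n)$. By~(\ref{square}),
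$$
\hat A_n(j+1)A_n(j)=A_{n+1}(j+1)\hat A_n(j).
$$
A right factor of a second order operator is found from a Riccati equation. So $\hat A_n(j)$ and $F(j+1,n+1)$ are $\pa$-algebraic over $F(j+1,n)$, and induction on $n$ gives a contradiction.

The ranks of $Q(j)$ and $Q(j)^{-1}$ are non-negative, so $\delta(j)=0$ for $j\ll0$ and $\delta(j)=2$ for $j\gg0$. By (a) and (b) there is $j_0$ such that $\delta(j)=0$ for $j<j_0$ and $\delta(j)=2$ for $j\geqslant j_0$. By (a), $j_0$ is the same for $Q$ and for $Y$. Shift $j$ so that $j_0=0$.

Let $H$ be the differential field generated by $F(0,1)$ and all $u_n,v_n$ with $n\geqslant1$. The function $v=v_0$ spans $\ker A_1(0)$. Suppose that it is $\pa$-algebraic over $H$. The layer $0$ is rigid from above, so $\hat A_0(0)$, $u_0$ and $F(0,0)$ are then $\pa$-algebraic over $H$ as well. Only finitely many generators of $H$ are involved. Applying $T^{-1}$ repeatedly, we find that all $u_n,v_n$ with $n\leqslant0$ are $\pa$-algebraic over a finitely generated field, which is impossible. Thus $v$ is $\pa$-transcendental over $H$.

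Choose $\Phi\ne0$ with $\Phi_x=uv\Phi$ and put $y=u\Phi$. Then $y$ spans $\ker\hat A_0(-1)^*$, and $\Phi/v$ spans $\ker\hat A_0(0)^*$. The function $y$ is $\pa$-transcendental over $F(0,1)$. Otherwise, since the layer $-1$ is rigid from below, the edge $A_0(-1)$ would be $\pa$-algebraic over $F(0,1)$, and so would $u$ and $v$.

Since $\delta(0)=2$, the function $\Phi/v$ lies in the left pole space of $Q_1(1)$. Apply $A_1(0)^*=-v^{-1}\pa v$ to it. We find that $y$ lies in the left pole space of
$$
A_1(0)^*Q_1(1)=-Q^+v\pa^{-1}v^{-1}.
$$
Write $Q^+=R^{-1}S$. By~(\ref{rules}), this pole space is contained in the span of $\ker R$ and one solution $y'$ of $R(y')=S(v)$. Hence $R(y)=\lambda S(v)$ with a constant $\lambda$, and $\lambda\ne0$ because $y$ is $\pa$-transcendental. Rescaling $\Phi$, we may assume that $\lambda=1$.

The same argument applies to $Y$, with some constant $\mu\ne0$ in place of $\lambda$. If $R'$ is a common left denominator of $Q^+$ and $Y^+$, then the differential operator $R'(Q^+-\mu Y^+)$ annihilates $v$. Since $v$ is $\pa$-transcendental over $H$, this operator is zero. This proves~i).

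Now let $Q$ be monic of order $m$. The operator $Q^*$ is also an intertwiner, so $Q^*=(-1)^mQ$ by~i). Thus $Q\in\cX_{k,l}$ for some $k,l$. We have shown that $(v,y,\Phi)$ is a step from $Q^+$ to $Q$, generic over $H$. The points $Q$ and $Q^+$ have the same closure, because $T$ is an automorphism. This closure is therefore stable, and by Proposition~\ref{trans} it equals $\cX_{k,l}$. So the operators $Q_n$ and $G_n$ form a generic chain, which proves~ii).
\end{proof}

\begin{proposition}\label{nontriv}
The ideal $\fp_{k,l}$ is a non-trivial cut-off constraint, and $j_0=0$ for it.
\end{proposition}

\begin{proof}
The row $v$ is free by construction. The $2p$ functions $u_n,v_n$ with $0\leqslant n<p$ are $\pa$-algebraic over the field generated by $Q_p$ and $v_0,\dots,v_{p-1}$. This field has differential transcendence degree at most $k+l+p$. Taking $p>k+l$, we see that $\fp_{k,l}\ne0$.

Both $v_n$ and $y_n$ are $\pa$-transcendental over the coefficients of $Q_{n+1}$. Hence $\delta(0)=2$ and $\delta(-1)=0$ by Proposition~\ref{edge}. Statements (a) and (b) above involve only the layers named in them. So $\delta(j)=2$ for $j\geqslant0$ and $\delta(j)=0$ for $j<0$, as far as the layers are defined.

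Suppose that $h(j)=0$, where $j\geqslant0$ is the least such index. Then $\hat A_n(j)=A_n(j)$, so $Q_n(j+1)$ does not depend on $n$. The layers $0,\dots,j$ are rigid from above, so all their edges are $\pa$-algebraic over the coefficients of this one operator. This is impossible. Similarly, suppose that $h(j-1)=0$, where $j\leqslant-1$ is the greatest such index. Then $\hat A_n(j)=A_{n+1}(j)$, so $Q_n(j)$ does not depend on $n$. The layers $j,\dots,-1$ are rigid from below, and we obtain the same contradiction.
\end{proof}

\begin{proposition}\label{compat}
The constraint $\fp_{k,l}$ is compatible with a symmetry of every odd order $N\geqslant3$. One can take $B=(L^N)_+$, where the series $L=\pa+O(\pa^{-1})$ does not depend on $N$ and satisfies
$$
L^+G=GL,\qquad L^*Q+QL=0,\qquad L_t=[B,L].
$$
\end{proposition}

\begin{proof}
Adjoin to the generic chain a generic monic series $\Xi_0$ of order $m+1$ with $\Xi_0^*=(-1)^{m+1}\Xi_0$. Define $\Xi_n$ by $\Xi_n=G_n^*\Xi_{n+1}G_n$. Each $\Xi_n$ is again generic over the chain, so $T$ extends to the resulting field $K$. The series $L_n=Q_n^{-1}\Xi_n$ have the required form and satisfy the first two relations.

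We construct $\pa_t$ on a finite segment of the chain, starting from its greatest index. The formulas obtained do not depend on the segment, so they define a derivation of $K$ that commutes with $T$. The substitution $(Q,L,B,v,y)\mapsto(Q^{-1},-L^*,-B^*,y,v)$ preserves all these formulas, so we may assume that $m\geqslant0$.

At the greatest index write $Q$ in the form~(\ref{Q}) with a fixed complex matrix $(c_{ij})$. The functions $f_i$ and the independent coefficients of $P$ and $\Xi$ can then be taken to be free differential generators. Put
\begin{equation}\label{top}
Q_t=-B^*Q-QB,\qquad \Xi_t=-B^*\Xi-\Xi B,\qquad f_{i,t}=-B^*(f_i).
\end{equation}
This is a valid definition on the generators. Indeed, $(L^N)^*Q+QL^N=0$ for odd $N$, so $Q_t=(L^N)_-^*Q+Q(L^N)_-$. This operator has order less than $m$ and the same symmetry type as $Q$. The same holds for $\Xi$, with $m+1$ in place of $m$. By~(\ref{rules}), the integral part of $Q_t$ agrees with the formula for $f_{i,t}$. It follows from~(\ref{top}) that $L_t=[B,L]$.

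Extend the derivation to the next step by $v_t=B(v)$ and $\Phi_{i,t}=\{f_i,v\}_B$. This is possible because the $\Phi_i$ are algebraically independent. Identify linear forms in the $\Phi_i$ and the derivatives of $v$ with operators, by $v\mapsto1$ and $\Phi_i\mapsto\pa^{-1}f_i$. Then $\pa_t$ acts as $X\mapsto X_t+XB$. The form $y$ corresponds to $Q$, so $y_t=-B^*(y)$.

For even $m$ the function $\Phi$ is one more independent primitive, and we put $\Phi_t=\{y,v\}_B$. For odd $m$ the same equality holds automatically. Indeed, the difference of its two sides is a constant, and it is a quadratic form in the $\Phi_i$ and the derivatives of $v$. These variables give no new constants, so the difference is zero.

We have $BG-G_t=B+\check Bu-v\pa^{-1}u_t$ and $G^{-1}=1-(v/\Phi)\pa^{-1}y$. By~(\ref{rules}),
$$
\left(G^{-1}(BG-G_t)\right)_-=-\frac v\Phi\,\pa^{-1}\left(B^*(y)+u\{y,v\}_B+\Phi u_t\right).
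$$
The last bracket equals $(u\Phi-y)_t=0$. So $\tilde B=G^{-1}(BG-G_t)$ is a differential operator, and therefore $\tilde B=(G^{-1}L^NG)_+$. This is equation~(\ref{flow}).

It follows that $G^*QG$ and $G^*\Xi G$ satisfy~(\ref{top}) with $\tilde B$ in place of $B$. So does $\tilde f_i$. Indeed, as a linear form in $\Phi_i$ and the derivatives of $f_i$ it corresponds to the operator $G^*$, and $G^*_t-G^*B^*=-\tilde B^*G^*$. The construction can therefore be repeated.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a non-trivial cut-off constraint for the lattice~(\ref{toda}) the following conditions are equivalent:

i) it is compatible with a symmetry of some order $N\geqslant2$;

ii) it has a monic intertwiner with coefficients in $K_0$;

iii) after a shift of $j$ it coincides with $\fp_{k,l}$, where $k,l\geqslant0$ are not both odd.

\noindent Every $\fp_{k,l}$ is such a constraint. It is compatible with symmetries of all odd orders and with no symmetry of even order. The shift and the pair $(k,l)$ in iii) are unique.
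\end{theorem}

\begin{proof}
Assume i). By Proposition~\ref{exist}, $N$ is odd and there is an intertwiner $Q$ over $K_0$. Let $m$ be its order and $\kappa$ its leading coefficient. By~(\ref{int}), $\kappa^+=\kappa$. Differentiating~(\ref{int}) with respect to $t$, we see that
$$
Y=Q_t+B^*Q+QB
$$
also satisfies~(\ref{int}). By Proposition~\ref{struct}, either $Y=0$ or $Y$ has order $m$. The coefficient of $\pa^{m+N-1}$ in $Y$ is $-N\kappa_x$, so $\kappa_x=0$. Thus $Q/\kappa$ is a monic intertwiner, and ii) holds.

Proposition~\ref{struct} shows that ii) implies iii). Propositions~\ref{nontriv} and~\ref{compat} show that iii) implies i) for every odd $N$. Even orders are excluded by Proposition~\ref{exist}.

By Proposition~\ref{struct}, the monic intertwiner is unique, even over an extension of $K_0$. So it coincides with the operator $Q$ of the generic chain. It determines $j_0$, and then $k=\rk Q(j_0)$ and $l=\rk Q(j_0)^{-1}$.
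\end{proof}

\begin{remark}
The coefficients of $Q_n$ enter~(\ref{chain}) as auxiliary boundary variables. The last paragraph of the proof shows that they are rational functions of $u$, $v$ and their shifts and derivatives.
\end{remark}

\begin{remark}
Algebraicity is not needed for the necessity part. Let a non-trivial constraint with a free row be given by analytic equations, and let the functions on it form a field on which $\pa$ and $T$ act. The proof of Proposition~\ref{exist} applies to this field with ordinary differentials in place of K\"ahler ones. Proposition~\ref{struct} uses only the field and the free row. Hence a compatible analytic constraint implies, after a shift of $j$, the equations of one of the constraints $\fp_{k,l}$. Non-autonomous constraints are not covered by our argument.
\end{remark}

\section{Lattices of the series $B$, $C$ and $D$}\label{series}

In the three cases~(\ref{base}) there are no auxiliary variables, and (\ref{chain}) takes the following form:
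$$
\begin{array}{c|c|c|c}
(k,l)&Q&\text{in terms of }u,v&\text{in terms of }q\\ \hline
(0,0)&1&(v/u)_x=v^2&q_{n,x}(-1)+q_{n,x}(0)=h_n(0)\\
(1,0)&\pa^{-1}&v=-2u_x/u^2&2q_{n,x}(-1)=h_n(-1)\\
(0,1)&\pa&u=2v_x/v^2&q_{n,x}(0)+q_{n+1,x}(0)=h_n(0)
\end{array}
$$
The first line is the $C$-series constraint of~\cite{S12}. The third line is the mirror image of the second one, and its compatibility with the third order symmetry is easy to check directly. One can take $s=0$, and then $r-r^+=2(\ln v)_{xx}$ implies $(1/v)_t=(\pa^3+3r\pa)(1/v)$. This agrees with the equation for $u=-2(1/v)_x$.

The next even case is $(k,l)=(0,2)$. Here $Q=\pa^2+w$, and the constraint is
$$
y=v_{xx}+w^+v,\qquad (y/u)_x=vy,\qquad w=w^++3uv_x+vu_x-u^2v^2.
$$

We turn to the series $B$ and $D$. Written for the Laplace invariants, the $D$-series system of~\cite{HZY} is
\begin{equation}\label{Dsys}
\begin{aligned}
\left(\ln\frac{h_n(j)}{h_{n+1}(j)}\right)_x&=h_{n+1}(j+1)-h_{n+1}(j)-h_n(j)+h_n(j-1),\quad j\geqslant0,\\
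\left(\ln\frac{g^i_n}{g^i_{n+1}}\right)_x&=h_{n+1}(0)-g^i_n-g^i_{n+1},\quad i=1,2,
\end{aligned}
\end{equation}
where $h_n(-1)=g^1_n+g^2_n$. The condition $h(p)=0$ gives the system of type $D_{p+2}$. Imposing also $g^1=g^2$, we get the system of type $B_{p+1}$.

Given a solution of~(\ref{Dsys}), define $b^+(0)$ and $w^+$ by
$$
(\ln g^1)_x=b^+(0)-g^1-w^+,\qquad(\ln g^2)_x=b^+(0)-g^2+w^+.
$$
The second line of~(\ref{Dsys}) is then equivalent to equation~(\ref{toda}) for $j=0$ together with $w=w^++g^1-g^2$. The first line gives~(\ref{toda}) for $j>0$. Put $\theta_i=v/g^i$ and
$$
y=\tfrac12(\theta_1+\theta_2),\qquad\Psi=\tfrac12(\theta_1-\theta_2),\qquad\Phi=\tfrac12\theta_1\theta_2 .
$$
Since $\theta_{1,x}=v+w^+\theta_1$ and $\theta_{2,x}=v-w^+\theta_2$, we obtain
\begin{gather*}
v=y_x-w^+\Psi,\qquad\Psi_x=w^+y,\qquad\Phi_x=vy,\qquad2\Phi=y^2-\Psi^2,\\
u=y/\Phi,\qquad w=w^+-v\Psi/\Phi .
\end{gather*}
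By the computation in Proposition~\ref{step}, applied to the triple $(y,v,\Phi)$, these equations say that
\begin{equation}\label{Z}
Z=G^{-1}Z^+(G^*)^{-1},\qquad\text{where}\quad Z=\pa-w\pa^{-1}w .
\end{equation}
So $Z^{-1}$ is an intertwiner. The substitution is invertible. Hence $\fp_{2,1}$ is the cut-off of the series $D$, and $\fp_{1,0}$, which corresponds to $w=0$, is the cut-off of the series $B$.

\begin{theorem}\label{BD}
Consider a solution of~(\ref{Dsys}) with $h(p)=0$ and with non-zero $g^1,g^2,h(-1),\dots,h(p-1)$. Continue it to the left by the equations of the lattice~(\ref{toda}). The result is a solution of an $A$-series lattice of rank at most $2p+3$, and of rank at most $2p+2$ if $g^1=g^2$. In this sense the semidiscrete lattices of types $B_\ell$ and $D_\ell$ are reductions of the lattices of types $A_{2\ell}$ and $A_{2\ell-1}$.
\end{theorem}

\begin{proof}
Put $\Pi_j=A(p)A(p-1)\cdots A(j)$. Since $h(p)=0$, equation~(\ref{square}) gives $\Pi_j^+G(j)=\Pi_j$. By~(\ref{Z}), the operator $\Pi_0Z\Pi_0^*$ does not depend on $n$; it has the form of a scalar Drinfeld--Sokolov operator~\cite{DS}. Its integral part is $-\varepsilon\pa^{-1}\varepsilon$, where $\varepsilon=\Pi_0(w)$, so $\varepsilon^+=\pm\varepsilon$. Define
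$$
W=\Pi_0Z\Pi_0^*\quad\text{if }\varepsilon=0,\qquad W=\Pi_0Z\Pi_0^*\,\varepsilon^{-1}\pa\varepsilon\quad\text{if }\varepsilon\ne0.
$$
We have $(Z\Pi_0^*)_-=-w\pa^{-1}\varepsilon$. So in both cases $W$ is a differential operator that does not depend on $n$ and has $\Pi_0$ as a left factor. Its order is $2p+3$ or $2p+4$. If $g^1=g^2$, then $w=0$ and the order is $2p+3$.

Suppose that $\Pi_j$ is a left factor of $W$ and that $h(j-1)\ne0$. Then $\Pi_j^+$ is a left factor too, and $\Pi_j^+\ne\Pi_j$. Therefore
$$
\Pi_{j-1}=\Pi_jA(j-1)=\Pi_j^+\hat A(j-1)
$$
is the least common right multiple of $\Pi_j$ and $\Pi_j^+$, and it is again a left factor of $W$. The order of $\Pi_j$ is $p-j+1$, so this process must stop. Thus $h(j-1)=0$ for some $j$ with $p-j\leqslant\ord W-1$. The functions $h(j),\dots,h(p-1)$ then satisfy the $A$-series lattice of rank $p-j$.
\end{proof}

\end{document}
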